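# A homotopical nerve theorem for properads and props

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kock's nerve theorem identifies properads with the set-valued Segal presheaves on a category of graphs. We prove that space-valued Segal presheaves on the same category model simplicially enriched properads, and we prove the corresponding theorem for props. For the smaller graph category of Hackney, Robertson and Yau, we show that no equivalence with simplicial properads exists. We also determine exactly which spaces of (0,0)-ary operations make the comparison an equivalence. In particular, an ∞-properad has a unique strictification if that space is finite-dimensional.

## 1. Introduction

### 1.1. Previous results

Let $\mathbf K$ be Kock's category $\widetilde{\mathbf{Gr}}$. Its objects are finite connected acyclic directed graphs, and its morphisms are all maps between the properads they freely generate. Kock's nerve theorem [K, Theorem 2.3.9] says that the nerve $N$ identifies coloured properads with the set-valued Segal presheaves on $\mathbf K$. Hackney, Robertson and Yau [HRY1] prove the same for a wide subcategory $\Gamma\subset\mathbf K$.

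For presheaves of spaces, the best results I know are the following.

* Complete Segal presheaves on $\Gamma$ are called *∞-properads*. Chu and Hackney [CH] and Barkan and Steinebrunner [BS] give equivalent descriptions of them.
* Hackney and Robertson conjectured that Segal presheaves on $\Gamma$ model simplicial properads [HR2, Conjecture 3.14; 4.14 in the published version]; see also [HRY3, §5]. Chu and Hackney show that one particular comparison adjunction is not a Quillen equivalence [CH, Theorem 7.2.5], and they expect the conjecture to be false. They prove rectification for dioperads and for properads in which every operation has an output.
* Caviglia and Horel [CaH] rigidify finite connected limit sketches. Applied to $\mathbf K$, this produces properads *internal* to simplicial sets. Their colours form a simplicial set and their source and target maps need not be fibrations, so it does not produce enriched properads.
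* Simplicial props and properads have Dwyer–Kan model structures [HR1, HRY2]. I know of no Segal model for simplicial props. The survey [Ha] leaves a graph category for props as a question.

### 1.2. New results

Let $\mathcal A$ be the category of coloured properads or of coloured props. For props, define $\mathbf K$ in the same way, using all finite acyclic graphs, connected or not.

Write $s\mathcal A$ for the simplicially enriched objects, and $s\mathcal A_C$ for those with a fixed colour set $C$. Let $W$ be the colour-fixing entrywise weak equivalences. Let $DK$ be the Dwyer–Kan equivalences: the entrywise weak equivalences that are essentially surjective on homotopy categories of unary operations. Write $\mathrm{Seg}$, $\mathrm{Seg}_C$ and $\mathrm{CSeg}$ for the ∞-categories of Segal presheaves of spaces, of those with colours $C$, and of complete ones (§2.2).

**Theorem A.** *For properads and for props:*

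1. *For every set $C$, the nerve induces an equivalence $s\mathcal A_C[W^{-1}]\simeq \mathrm{Seg}_C(\mathbf K)$.*
2. *The inclusion $\mathrm{CSeg}(\mathbf K)\subset\mathrm{Seg}(\mathbf K)$ has a left adjoint $X\mapsto\widehat X$ that inverts exactly the Dwyer–Kan equivalences. The functor $P\mapsto\widehat{NP}$ induces an equivalence*
$$s\mathcal A[DK^{-1}]\simeq \mathrm{CSeg}(\mathbf K).$$

Kock's theorem is recovered from the set-valued objects in (1), since the nerve commutes with change of colours.

The other two theorems concern properads. Call the space of (0,0)-ary operations the *scalar space*. Call a space $T$ *null* if the constant-maps inclusion $T\to\mathrm{Map}(B\pi,T)$ is an equivalence for every finite group $\pi$.

**Theorem B.** *Restriction $\mathrm{Seg}(\mathbf K)\to\mathrm{Seg}(\Gamma)$ is an equivalence between the full subcategories of objects with null scalar space. The same holds for $\mathrm{Seg}_C$ and $\mathrm{CSeg}$.*

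*This is sharp. If $T$ is not null, restriction is not an equivalence between the full subcategories of complete objects with scalar space equivalent to $T$.*

Every finite-dimensional CW complex is null, by Miller's theorem [Mi]. So an ∞-properad with finite-dimensional scalar space comes from an essentially unique simplicial properad, with no condition on its other operations. The output properads of [CH] have empty scalar space.

**Theorem C.** *For properads and $C\ne\emptyset$, there is no equivalence of ∞-categories between $s\mathcal A_C[W^{-1}]$ and $\mathrm{Seg}_C(\Gamma)$. There is also none between $s\mathcal A[DK^{-1}]$ and $\mathrm{CSeg}(\Gamma)$.*

Thus no zigzag of Quillen equivalences connects simplicial properads to a model category presenting $\mathrm{Seg}_C(\Gamma)$, respectively $\mathrm{CSeg}(\Gamma)$. The equivalence of homotopy theories predicted by Hackney and Robertson is false for $\Gamma$ and true for Kock's category.

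### 1.3. Method

Following Weber [We] and Berger–Melliès–Weber [BMW], Kock proves his theorem by showing that certain categories of factorisations are connected. We show that they are contractible. The difficulty is that graphs without ports have deck transformations. We remove these by passing to a minimal quotient graph, as in the minimisation of automata or the minimum base of a graph [BV]. The quotient map is a covering. It belongs to $\mathbf K$ but generally not to $\Gamma$, which is why the two categories behave differently.

## 2. Conventions and quoted results

Let $\mathcal S$ be the ∞-category of spaces, $\mathcal P(\mathbf D)$ the ∞-category of presheaves of spaces on $\mathbf D$, and $y$ the Yoneda embedding. Limits and colimits of spaces are homotopy limits and colimits.

An *algebra* is an object of $\mathcal A$. A prop is a strict symmetric monoidal category whose monoid of objects is free on its colours. Maps of algebras send colours to colours.

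### 2.1. Graphs and free algebras

A *signature* $F$ consists of a set $E(F)$ of edges (or colours), a set $V(F)$ of vertices (or generators), and for each vertex $v$ a *profile* of edges
$$c_v=(\mathrm{in}_1v,\dots,\mathrm{in}_mv;\ \mathrm{out}_1v,\dots,\mathrm{out}_nv).$$
Maps of signatures preserve profiles, including their order.

Signatures are the presheaves of sets on the category $\mathbf{el}$ consisting of the single edge $U$ and the corollas $\star_{m,n}$. Its only nonidentity maps are the edge inclusions $U\to\star_{m,n}$. Write $\star_v$ for the corolla of $v$, and put $O=\star_{0,0}$.

A *graph* is a finite signature without directed cycles in which each edge equals $\mathrm{in}_iv$ for at most one pair $(v,i)$, and equals $\mathrm{out}_iv$ for at most one pair $(v,i)$. An edge that is not an output is an *import*, and an edge that is not an input is an *export*. These are the *ports*. A graph is *closed* if it has no ports.

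An *$F$-graph* is a graph with a signature map to $F$. For properads, the *admissible* graphs are the connected ones. For props, all graphs are admissible, including the empty one.

We use the standard description of the free algebra $\langle F\rangle$; see [K, §2.2] for properads and [JS, Chapter 2] for props. Its colours are $E(F)$. Its operations are the isomorphism classes of admissible $F$-graphs with ordered imports and exports, and composition is gluing.

The category $\mathbf K$ has the admissible graphs as objects, and
$$\mathbf K(R,G)=\mathcal A(\langle R\rangle,\langle G\rangle).$$
These morphisms need not preserve the orders at vertices. We use the same letter for a signature map and the induced map of free algebras.

For properads, each morphism of $\mathbf K$ factors, uniquely up to isomorphism, as a *refinement*, which substitutes graphs into vertices, followed by a signature map [K, 2.3.4]. It lies in $\Gamma$ when the second map is injective with convex image [K, 2.4.14]. Convex means that a directed path between two edges of the image stays in the image.

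Let $\mathbf K^+$ and $\Gamma^+$ be the full subcategories obtained by omitting $O$. When using them, we also omit $O$ from $\mathbf{el}$, so signatures have no vertices of empty profile. Below, $\mathbf D$ denotes $\mathbf K$ or, for properads, any of $\Gamma,\mathbf K^+,\Gamma^+$.

### 2.2. Segal presheaves

For $X\in\mathcal P(\mathbf D)$, call $X(U)$ its space of colours. For $c\in X(U)^{E(G)}$, let $X(G;c)$ be the fibre of $X(G)\to X(U)^{E(G)}$. The presheaf is *Segal* if all the maps
$$X(G;c)\longrightarrow\prod_{v\in V(G)}X(\star_v;c)\tag{1}$$
are equivalences. Equivalently, $X(G)\simeq\lim_{\mathbf{el}/G}X$ for all $G$.

The nerve of a simplicial algebra is given by $NP(G)_k=\mathcal A(\langle G\rangle,P_k)$. It is Segal.

A map $f:X\to X'$ is *fully faithful* if all maps $X(G;c)\to X'(G;fc)$ are equivalences. The following facts are immediate.

* **(F1)** If $g$ is fully faithful, then $f$ is fully faithful exactly when $gf$ is.
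* **(F2)** Suppose $f:X\to X'$ is fully faithful and $\pi_0$-surjective on colours. Then $g$ is fully faithful exactly when $gf$ is, and $X'$ is Segal exactly when $X$ is.
* **(F3)** A fully faithful map that is an equivalence on colours is an equivalence.

Since $\mathbf D(U,G)=E(G)$, evaluation at $U$ has the fully faithful right adjoint $\mathrm{ch}(S)(G)=S^{E(G)}$. Hence $\mathrm{Seg}(\mathbf D)\to\mathcal S$ is a cartesian fibration. Its cartesian arrows are the fully faithful maps, and transport along $f:S\to X(U)$ is
$$f^*X=X\times_{\mathrm{ch}X(U)}\mathrm{ch}S.$$
The fibre $\mathrm{Seg}_S(\mathbf D)$ is the full subcategory of $\mathcal P(\mathbf D)_{/\mathrm{ch}S}$ defined by (1), with fibres now taken over $c\in S^{E(G)}$. The case $G=U$ says that $X(U)\simeq S$. We write $\mathrm{Map}_S$ for its mapping spaces.

Linear graphs give a functor $\iota:\Delta\to\mathbf D$. A Segal presheaf $X$ is *complete* if $\iota^*X$ is a complete Segal space. A *Dwyer–Kan equivalence* is a fully faithful map $f$ such that $\iota^*f$ is essentially surjective.

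### 2.3. Quoted results

Write $\mathcal P_\Sigma(\mathbf T)$ for the presheaves that send finite coproducts in $\mathbf T$ to products. An object $t$ is *compact projective* if $\mathrm{Map}(t,-)$ preserves sifted colimits.

**(Q1)** [HTT, 5.5.8.22, 5.5.8.25] Let $\mathcal C$ have sifted colimits. Let $\mathbf T\subset\mathcal C$ be a small full subcategory of compact projective objects that is closed under finite coproducts and jointly detects equivalences. Then the restricted Yoneda functor $\mathcal C\to\mathcal P_\Sigma(\mathbf T)$ is an equivalence. Every compact projective object is a retract of an object of $\mathbf T$.

**(Q2)** [Ba; Be1; HTT, 5.5.9.3] Let $\mathbf T$ be the category of finitely generated free algebras of a many-sorted algebraic theory. Simplicial algebras form a model category with entrywise weak equivalences and fibrations. The functor $P\mapsto|\mathrm{Hom}(-,P_\bullet)|$ identifies its ∞-category with $\mathcal P_\Sigma(\mathbf T)$.

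**(Q3)** [Hi, 2.1.4] Suppose the fibres of a cartesian fibration carry weak equivalences preserved by transport. Localising the total category at these gives the cartesian fibration of the localised fibres.

**(Q4)** A functor $L:\mathcal E\to\mathcal C$ is the localisation at the arrows it inverts if all fibres of $\mathrm{Fun}([n],\mathcal E)\to\mathrm{Fun}([n],\mathcal C)$ are weakly contractible, for all $n$. Indeed, the hypothesis identifies the Rezk nerve of this relative ∞-category with that of $\mathcal C$, and the Rezk nerve computes the localisation [MG, Theorem 3.8].

**(Q5)** [R, §§7, 13, 14] Let $J^n$ be the contractible groupoid on $\{0,\dots,n\}$, or its nerve. Let $Z$ be a Segal space. Each evaluation $Z^{J^n}\to Z$ is a Dwyer–Kan equivalence of Segal spaces. The map $Z\to|Z^{J^\bullet}|$ is a Dwyer–Kan equivalence to a complete Segal space. Dwyer–Kan equivalences between complete Segal spaces are equivalences.

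We also use descent for colimits of spaces and of presheaves [HTT, 6.1.3.9].

## 3. Categories of factorisations

In this section, a map of graphs means a signature map.

**Lemma 3.1.**

1. *Two maps from a connected graph to a graph that agree on one edge are equal.*
2. *The image of a closed graph in a graph is a union of closed components.*
3. *A fibre product of graphs over a signature is a graph. A fibre product of closed graphs over a graph is closed.*

*Proof.* (1) If the maps agree on an input or output of $v$, they agree on $v$, by the uniqueness condition in the target. They then agree on all edges at $v$. Now use connectedness.

(2) The image contains all edges at each of its vertices. Each of its edges has both endpoints in the image.

(3) Fibre products are computed on edges and vertices separately. The uniqueness conditions and acyclicity follow by projecting to the factors. For the last assertion, let $(e,e')$ be an edge of the fibre product, and write $e=\mathrm{in}_iv$ and $e'=\mathrm{in}_kv'$. Since the base is a graph, $i=k$ and $v,v'$ have the same image. So $(e,e')=\mathrm{in}_i(v,v')$. The same argument applies to outputs. ∎

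Call an $F$-graph $G$ *minimal* if every closed $F$-graph has at most one map to $G$ over $F$.

**Lemma 3.2.** *The inclusion of minimal $F$-graphs into $F$-graphs has a left adjoint $r$. If $G$ is connected, so is $rG$.*

*Proof.* Write $G=G_0\sqcup G_1$, where $G_0$ is the union of the closed components. Let $Z$ be the union of the closed components of $G\times_FG$. By Lemma 3.1(2), $Z\subset G_0\times_FG_0$, and every map from a closed graph to $G\times_FG$ lands in $Z$.

The relation $Z$ on $G_0$ is symmetric. It is reflexive because $G_0$ is closed, and transitive because $Z\times_{G_0}Z$ is closed. Let $M=G_0/Z$ be the quotient signature over $F$.

We check that $M$ is a closed graph. Every edge of $M$ is both an input and an output, as this holds in $G_0$. Suppose $\mathrm{in}_i[v]=\mathrm{in}_k[w]$. Then $(\mathrm{in}_iv,\mathrm{in}_kw)$ is an edge of the closed graph $Z$, so it equals $\mathrm{in}_l(v',w')$ for a vertex $(v',w')$ of $Z$. Uniqueness in $G$ gives $(v',l)=(v,i)$ and $(w',l)=(w,k)$. Hence $[v]=[w]$ and $i=k$. Outputs are treated in the same way.

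Since $G_0$ is closed, this uniqueness lets us lift directed paths from $M$ to $G_0$ one edge at a time. A directed cycle in $M$ would therefore give an infinite directed path in the finite acyclic graph $G_0$. So $M$ is acyclic.

Put $rG=M\sqcup G_1$. To see that it is minimal, let $a,b:H\to rG$ be maps over $F$ with $H$ closed. Both land in $M$. The graph
$$H'=G_0\times_{M,a}H\times_{b,M}G_0$$
is closed by Lemma 3.1(3), and it surjects onto $H$. Its projection to $G_0\times_FG_0$ lands in $Z$. Thus $a$ and $b$ agree on $H'$, and so $a=b$.

Any map from $G$ to a minimal $F$-graph coequalises $Z\rightrightarrows G$, and hence factors uniquely through $G\to rG$. Finally, a quotient of a connected graph is connected. ∎

Fix an admissible graph $R$ and a map $\phi:\langle R\rangle\to\langle F\rangle$. For each vertex $v$ of $R$, choose an $F$-graph $Q_v$ with ordered ports representing $\phi(v)$. Substituting these into $R$ gives an admissible $F$-graph $q:Q\to F$. As a signature, $Q$ is obtained from $E(R)\sqcup\coprod_vQ_v$ by identifying the $i$-th import of $Q_v$ with $\mathrm{in}_iv$, and its $i$-th export with $\mathrm{out}_iv$.

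Let $\rho:\langle R\rangle\to\langle Q\rangle$ send $v$ to the class of $Q_v\to Q$. Then $\phi=q\rho$. For an admissible $F$-graph $g:G\to F$, put
$$D_\phi(G)=\{\alpha\in\mathbf K(R,G): g\alpha=\phi\}.$$

**Lemma 3.3.** *The map $\mathrm{Hom}_F(Q,G)\to D_\phi(G)$, $u\mapsto u\rho$, is surjective. It is bijective if $G$ is minimal, or if no $Q_v$ has a closed component.*

*Proof.* Let $\alpha\in D_\phi(G)$. Since $g\alpha(v)=\phi(v)$, the operation $\alpha(v)$ is represented by a map $u_v:Q_v\to G$ over $F$. On ports, $u_v$ agrees with the map $E(R)\to E(G)$ given by $\alpha$. These maps glue to $u:Q\to G$ with $u\rho=\alpha$.

If $u\rho=u'\rho$, then $u$ and $u'$ agree on the image of $E(R)$, and so on all ports of all $Q_v$. By Lemma 3.1(1), they agree on every nonclosed component of every $Q_v$. If $G$ is minimal, they also agree on the closed components. ∎

Let $\mathbf I_{\mathbf D}$ have the objects of $\mathbf D$ and the signature maps that lie in $\mathbf D$. It contains all signature maps from objects of $\mathbf{el}$. Define
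$$Y_F^{\mathbf D}=\operatorname*{colim}_{(G\to F)\in\mathbf I_{\mathbf D}/F}yG\ \in\ \mathcal P(\mathbf D),$$
where the structure maps $G\to F$ are arbitrary signature maps. There is a canonical map $Y_F^{\mathbf D}\to N\langle F\rangle|_{\mathbf D}$.

**Proposition 3.4.**

1. *For properads and props, $Y_F^{\mathbf K}\to N\langle F\rangle$ is an equivalence.*
2. *For properads and any $\mathbf D$, the map $Y_F^{\mathbf D}(R)\to N\langle F\rangle(R)$ is an equivalence when $R\not\cong O$.*
3. *The space $Y_F^\Gamma(O)$ is the groupoid of closed connected $F$-graphs. Its map to $N\langle F\rangle(O)$ takes isomorphism classes.*

*Proof.* The space $Y_F^{\mathbf D}(R)$ is the classifying space of the category of pairs $(G\to F,\ \alpha\in\mathbf D(R,G))$. Its fibre over $\phi$ is the classifying space of the full subcategory $\mathcal F_\phi$ on the pairs with $\alpha\in D_\phi(G)$.

(1) By Lemma 3.2, the pairs with $G$ minimal form a reflective subcategory of $\mathcal F_\phi$. For minimal $G$, Lemmas 3.2 and 3.3 give natural bijections
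$$\mathrm{Hom}_F(rQ,G)\cong\mathrm{Hom}_F(Q,G)\cong D_\phi(G).$$
So this subcategory has an initial object, and $\mathcal F_\phi$ is weakly contractible.

(2) Every vertex of $R$ meets an edge, so each connected graph $Q_v$ has a port. Thus the map in Lemma 3.3 is bijective. Also $Q\not\cong O$, and $u\rho$ lies in $\mathbf D$ exactly when $u$ lies in $\mathbf I_{\mathbf D}$. Hence $(Q,\rho)$ is initial in $\mathcal F_\phi$.

(3) By Lemma 3.1(2), an injection from a closed connected graph into a connected graph is an isomorphism. So $\Gamma(O,G)$ is a point if $G$ is closed, and is empty otherwise. For the same reason, all maps of $\mathbf I_\Gamma$ between closed graphs are invertible. ∎

In every case, therefore, $Y_F^{\mathbf D}$ is Segal with colours $E(F)$. For $\Gamma$ this uses that the value at $O$ does not affect the Segal condition.

The presheaf $Y_F^\Gamma$ is the groupoid-valued free properad of [K, §3.3]; compare the formula for free Segal objects in [ChH]. Part (1) is the new ingredient.

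## 4. Fixed colours

**Lemma 4.1.** *For Segal $X$, we have $\mathrm{Map}(Y_F^{\mathbf D},X)\simeq\lim_{\mathbf{el}/F}X$. In particular, $\mathrm{Map}(Y_G^{\mathbf D},X)\simeq X(G)$ for $G\in\mathbf D$. If $E(F)=C$ and $X\in\mathrm{Seg}_C(\mathbf D)$, then*
$$\mathrm{Map}_C(Y_F^{\mathbf D},X)\simeq\prod_{v\in V(F)}X(\star_v;c_v).\tag{2}$$

*Proof.* Let $j:\mathbf I_{\mathbf D}\to\mathbf D$ be the evident functor, and let $h_F$ be the presheaf on $\mathbf I_{\mathbf D}$ of signature maps to $F$. Then $Y_F^{\mathbf D}=j_!h_F$. The Segal condition says that $j^*X$ is right Kan extended from $\mathbf{el}$. Therefore
$$\mathrm{Map}(j_!h_F,X)\simeq\mathrm{Map}(h_F,j^*X)\simeq\mathrm{Map}(F,X|_{\mathbf{el}})=\lim_{\mathbf{el}/F}X.$$
Taking the fibre over the identity colouring gives (2). ∎

Let $\mathbf T_C^{\mathbf D}\subset\mathrm{Seg}_C(\mathbf D)$ be the full subcategory on the objects $Y_F^{\mathbf D}$ with $E(F)=C$ and $V(F)$ finite.

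**Proposition 4.2.** *These objects are compact projective, and the restricted Yoneda functor $\mathrm{Seg}_C(\mathbf D)\to\mathcal P_\Sigma(\mathbf T_C^{\mathbf D})$ is an equivalence.*

*Proof.* Sifted colimits of spaces commute with finite products. So by (1), $\mathrm{Seg}_C(\mathbf D)$ has sifted colimits, computed separately on each $X(G;c)$.

Formula (2) now shows that the objects are compact projective. It shows that disjoint union of generators gives their finite coproducts. Together with (1), it shows that they jointly detect equivalences. Apply (Q1). ∎

**Proof of Theorem A(1).** The $C$-coloured algebras are the models of an algebraic theory whose sorts are the profiles in $C$. Let $\mathbf T_C$ be its category of finitely generated free algebras. Proposition 3.4(1) and formula (2) give
$$\mathrm{Map}_C(N\langle F\rangle,NA)\simeq\prod_vA(c_v)=\mathcal A_C(\langle F\rangle,A)$$
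for every set-valued algebra $A$. Hence $N$ identifies $\mathbf T_C$ with $\mathbf T_C^{\mathbf K}$.

For a simplicial algebra $P$, we have $NP=|NP_\bullet|$ in $\mathrm{Seg}_C(\mathbf K)$. By projectivity, the composite
$$s\mathcal A_C\xrightarrow{N}\mathrm{Seg}_C(\mathbf K)\simeq\mathcal P_\Sigma(\mathbf T_C)$$
is $P\mapsto|\mathcal A_C(-,P_\bullet)|$. The result follows from (Q2). ∎

The same proof, with only linear graphs and unary generators, gives the known equivalence $s\mathrm{Cat}_C[W^{-1}]\simeq\mathrm{Seg}_C(\Delta)$ of [Be2]. We use it below.

## 5. Varying colours

In this section $\mathbf D=\mathbf K$. We adapt Rezk's completion [R, §14]. The passage from fixed to varying colours follows the strategy used for enriched categories in [GH, Hau].

For Segal $X$, define a simplicial object of $\mathcal P(\mathbf K)$ by
$$X_n(G)=\mathrm{Map}(yG\times\mathrm{ch}[n],X),$$
where $[n]$ is regarded as a set. Then $X_0=X$. Since $\iota^*\mathrm{ch}[n]=J^n$, each edge of $G$ determines a map $J^n\to\iota^*(yG\times\mathrm{ch}[n])$.

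**Lemma 5.1.** *For each $i\in[n]$, evaluation at $i$ and restriction to edges give an equivalence*
$$X_n(G)\longrightarrow X(G)\times_{X(U)^{E(G)}}\mathrm{Map}(J^n,\iota^*X)^{E(G)}.$$

*Proof.* Put $C=E(G)\times[n]$, with projection $p:C\to E(G)$. Let $A=p^*\langle G\rangle$ be the $C$-coloured algebra with $A(c)=\langle G\rangle(pc)$ for each profile $c$. Then $NA=yG\times\mathrm{ch}[n]$.

Let $F$ be the signature with colours $C$ obtained by placing the vertices of $G$ on $E(G)\times\{i\}$. Let $J$ be the groupoid $E(G)\times J^n$.

Both sides of the asserted equivalence map to $X(U)^C$. Take fibres over a point $f$ and replace $X$ by $f^*X$. It then suffices to show, for $X\in\mathrm{Seg}_C(\mathbf K)$, that
$$\mathrm{Map}_C(NA,X)\to\mathrm{Map}_C(N\langle F\rangle,X)\times\mathrm{Map}_C(J,\iota^*X)\tag{3}$$
is an equivalence.

Under Theorem A(1) and its version for categories, $\iota^*$ is the functor taking unary operations. This is a right Quillen functor; let $\ell$ be its left adjoint. Choose a trivial fibration $\widetilde J\to J$ in $s\mathrm{Cat}_C$ with $\widetilde J$ cofibrant. The algebras $\langle F\rangle$ and $\ell\widetilde J$ are cofibrant. So (3) is an equivalence provided that
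$$\langle F\rangle\sqcup\ell\widetilde J\longrightarrow\langle F\rangle\sqcup\ell J\longrightarrow A\tag{4}$$
is a weak equivalence, where the coproducts are taken in $s\mathcal A_C$.

We describe $\langle F\rangle\sqcup\ell H$ for any category $H$ with object set $C$. An operation of a given profile is an isomorphism class of admissible graphs with ordered ports and the following labels:

* each vertex is labelled by a generator of $F$ of the same biarity;
* each edge is labelled by an arrow of $H$ from the colour at its start to the colour at its end.

The colour at an end of an edge is prescribed by the adjacent generator, or by the given profile if the end is loose.

To verify this description, note that gluing graphs and composing the labels of merged edges makes these sets an algebra. Maps from $F$ and $H$ into another algebra extend by evaluating the graph with a unary vertex inserted in each edge. The extension is unique because every labelled graph is a composite of its labels.

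For $H=J$, an edge admits a label exactly when its two colours have the same image under $p$, and the label is then unique. The labelled graphs are thus precisely the $G$-graphs. So the second map of (4) is an isomorphism.

The description also shows that each *set* of operations of $\langle F\rangle\sqcup\ell H$ is a functor of the family of sets $H(c,d)$ alone. Each map $\widetilde J(c,d)\to J(c,d)$ is a trivial Kan fibration, hence a simplicial homotopy equivalence. Any functor applied degreewise preserves simplicial homotopies. So the first map of (4) is an entrywise homotopy equivalence. ∎

**Proposition 5.2.** *The functor $X\mapsto\widehat X=|X_\bullet|$ is a reflection of $\mathrm{Seg}(\mathbf K)$ onto $\mathrm{CSeg}(\mathbf K)$. It inverts exactly the Dwyer–Kan equivalences.*

*Proof.* Lemma 5.1 for $G=U$ gives $X_n(U)\simeq\mathrm{Map}(J^n,\iota^*X)$. For general $G$ it then says that each evaluation $X_n\to X$ is fully faithful. By (F1), all simplicial operators of $X_\bullet$ are fully faithful.

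Hence $X_\bullet(G)\to X_\bullet(U)^{E(G)}$ is a cartesian transformation of simplicial spaces. Realisation preserves finite products, so descent shows that $\eta_X:X\to\widehat X$ is fully faithful. It is $\pi_0$-surjective on colours, so $\widehat X$ is Segal by (F2).

The natural map $\iota^*X_n\to(\iota^*X)^{J^n}$ is an equivalence on objects. Both sides map fully faithfully to $\iota^*X$, so it is an equivalence. Thus $\iota^*\widehat X$ is Rezk's completion of $\iota^*X$. By (Q5), $\widehat X$ is complete and $\eta_X$ is a Dwyer–Kan equivalence. If $X$ is already complete, $\eta_X$ is an equivalence by (Q5) and (F3).

By (F1) and (F2), a map $f$ is fully faithful exactly when $\widehat f$ is. By (Q5), $\iota^*f$ is a Dwyer–Kan equivalence exactly when $\iota^*\widehat f$ is an equivalence. So by (F3), $f$ is a Dwyer–Kan equivalence exactly when $\widehat f$ is an equivalence.

In particular, both $\eta_{\widehat X}$ and $\widehat{\eta_X}$ are equivalences. This makes completion a reflection [HTT, 5.2.7.4]. ∎

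**Proof of Theorem A(2).** Let $\mathcal E\subset\mathrm{Seg}(\mathbf K)$ be the full subcategory of objects with discrete colour space. The nerve $s\mathcal A\to\mathcal E$ is a map of cartesian fibrations over $\mathrm{Set}$. By Theorem A(1) and (Q3), it induces $s\mathcal A[W^{-1}]\simeq\mathcal E$.

A map of simplicial algebras is a Dwyer–Kan equivalence exactly when its nerve is. Every Dwyer–Kan equivalence in $\mathcal E$ is cartesian, and so is equivalent to the nerve of a map $f^*P\to P$. Therefore
$$s\mathcal A[DK^{-1}]\simeq\mathcal E[DK^{-1}].$$

By Proposition 5.2, a map $X\to Z$ with $Z$ complete is a completion exactly when it is cartesian and $\pi_0$-surjective on colours. Consequently $\mathcal E$ is equivalent to the ∞-category of pairs $(Z,\ S\to Z(U))$, where $Z$ is complete, $S$ is a set, and the map is $\pi_0$-surjective. Completion is the projection to $Z$.

We apply (Q4) to this projection. The fibre over a chain $Z_0\to\dots\to Z_n$ is the ∞-category of diagrams of sets $S_0\to\dots\to S_n$ with a levelwise $\pi_0$-surjection to $Z_\bullet(U)$.

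This fibre is nonempty: choose $\pi_0$-surjections $S'_k\to Z_k(U)$ from sets, and take the free diagram $S_k=\coprod_{l\le k}S'_l$. It also has binary coproducts. It is therefore weakly contractible, and (Q4) gives $\mathcal E[DK^{-1}]\simeq\mathrm{CSeg}(\mathbf K)$. ∎

## 6. Comparison with ∞-properads

From now on, algebras are properads. The scalar space of $X$ is $X(O)$.

For a connected graph $G$, the category of unary operations of $\langle G\rangle$ has no nonidentity isomorphisms, since vertex numbers add under composition. So both $N\langle G\rangle$ and $Y_G^\Gamma$ are complete.

**Lemma 6.1.** *Restriction $\mathrm{Seg}(\mathbf K^+)\to\mathrm{Seg}(\Gamma^+)$ is an equivalence.*

*Proof.* It is a map of cartesian fibrations over $\mathcal S$, so we check it on fibres.

Over a set $C$, it sends $Y_F^{\mathbf K^+}$ to $Y_F^{\Gamma^+}$, by Proposition 3.4(2). By formula (2), it induces equivalences on all mapping spaces out of these objects. Proposition 4.2 shows that it is an equivalence.

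For a general space $S$, choose a simplicial set with $S=|S_\bullet|$. Then $\mathrm{ch}S=|\mathrm{ch}S_\bullet|$, so descent gives
$$\mathcal P(\mathbf D)_{/\mathrm{ch}S}\simeq\lim_n\mathcal P(\mathbf D)_{/\mathrm{ch}S_n}.$$
Condition (1) is preserved by these pullbacks and is detected over $S_0$. Hence $\mathrm{Seg}_S(\mathbf D)\simeq\lim_n\mathrm{Seg}_{S_n}(\mathbf D)$, compatibly with restriction. This reduces the claim to the case of sets. ∎

We now restore the scalars, as in the semi-recollement of [BS]. For $\mathbf D=\mathbf K$ or $\Gamma$, the object $O$ has only its identity endomorphism and receives no maps from $\mathbf D^+$. Hence $\mathcal P(\mathbf D)$ is the ∞-category of triples
$$\big(X\in\mathcal P(\mathbf D^+),\ \ T\in\mathcal S,\ \ L_{\mathbf D}X\to T\big).\tag{5}$$
Here $T$ is the value at $O$, and $L_{\mathbf D}X=\operatorname{colim}_{O\to G}X(G)$ is the value at $O$ of the left Kan extension of $X$. Restriction from $\mathbf K$ to $\Gamma$ restricts $X$ and precomposes with the natural map
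$$\lambda_X:L_\Gamma(X|_{\Gamma^+})\longrightarrow L_{\mathbf K}X.$$

**Lemma 6.2.** *If $X$ is represented by $G\in\mathbf K^+$, then $\lambda_X$ is*
$$\coprod_{[Q]}B\mathrm{Aut}_G(Q)\longrightarrow\coprod_{[Q]}\ast,$$
*where $Q$ ranges over closed connected $G$-graphs. For every $X\in\mathcal P(\mathbf K^+)$ and every null space $T$, the map $\mathrm{Map}(\lambda_X,T)$ is an equivalence.*

*Proof.* For $X=yG$, the target is $\mathbf K(O,G)$, and $X|_{\Gamma^+}=Y_G^{\Gamma^+}$ by Proposition 3.4(2). There is no signature map $O\to G$, so the left Kan extension of $Y_G^{\Gamma^+}$ is $Y_G^\Gamma$. Proposition 3.4(3) now gives the formula.

The groups $\mathrm{Aut}_G(Q)$ are finite, so the second assertion holds for representables. The source and target of $\lambda_X$ preserve colimits in $X$, so it holds for all $X$. ∎

**Proof of Theorem B.** Use the description (5). Lemma 6.1 identifies the Segal objects $X$ on the two sides. For null $T$, Lemma 6.2 identifies the spaces of maps $L_{\mathbf D}X\to T$, naturally in $X$ and $T$. This proves the equivalence. Restriction changes neither the colours nor $\iota^*X$, so the versions for $\mathrm{Seg}_C$ and $\mathrm{CSeg}$ follow.

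For sharpness, suppose $T\to\mathrm{Map}(B\pi,T)$ is not an equivalence for a finite group $\pi$ with $k$ generators. Then $T\neq\emptyset$. Let $G$ have two vertices and $k+1$ parallel edges from the first to the second. Its fundamental group is free of rank $k$, so it has a finite connected covering $Q$ with $\mathrm{Aut}_G(Q)=\pi$.

On the fibres over $(yG,T)$ in (5), restriction is
$$\prod_{[Q]}T\longrightarrow\prod_{[Q]}\mathrm{Map}(B\mathrm{Aut}_G(Q),T).$$
This has $T\to\mathrm{Map}(B\pi,T)$ as a retract, so it is not an equivalence. All objects of these fibres are complete and have scalar space $T$. By Lemma 6.1, an equivalence between the full subcategories in the theorem would induce an equivalence on these fibres. ∎

## 7. Proof of Theorem C

Let $\Theta$ be the graph with two vertices and two parallel edges from the first to the second.

### Fixed colours

By (Q1) and (Q2), mapping spaces between compact projective objects of $s\mathcal A_C[W^{-1}]$ are retracts of sets, hence discrete.

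Choose $c\in C$. Let $F$ have colours $C$ and two generators, of profiles $(\emptyset;c,c)$ and $(c,c;\emptyset)$. Let $F_0$ have colours $C$ and one generator of empty profile. Both $Y_F^\Gamma$ and $Y_{F_0}^\Gamma$ are compact projective in $\mathrm{Seg}_C(\Gamma)$, and
$$\mathrm{Map}_C(Y_{F_0}^\Gamma,Y_F^\Gamma)\simeq Y_F^\Gamma(O).$$
The connected double cover of $\Theta$ is a closed $F$-graph with a nontrivial automorphism. By Proposition 3.4(3), this mapping space is not discrete. So the two ∞-categories are not equivalent.

### Varying colours

Put $Y=Y_\Theta^\Gamma$.

**Lemma 7.1.** *If a set-valued Segal presheaf $Z$ on $\Gamma$ admits a map to $Y$, then $Z(G)=\emptyset$ for every closed connected graph $G\not\cong O$.*

*Proof.* Suppose $z\in Z(G)$. By Proposition 3.4(2), its image is a map $\langle G\rangle\to\langle\Theta\rangle$. A connected $\Theta$-graph has only bivalent vertices, so it is closed or has exactly two loose ends. Hence all vertices of $G$ are bivalent, and $G$ is topologically a circle.

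Let $p:R\to G$ be its connected double cover, with deck transformation $\sigma$. The Segal condition identifies $z$ with a signature map $G\to Z|_{\mathbf{el}}$. So $zp$ is a $\sigma$-fixed element of $Z(R)$. Its image $\phi:\langle R\rangle\to\langle\Theta\rangle$ satisfies $\phi\sigma=\phi$.

The unique map $O\to R$ in $\Gamma$ is $\sigma$-invariant. It gives a commutative square
$$\begin{array}{ccc}Z(R)_{h\mathbb Z/2}&\longrightarrow&Z(O)\\ \downarrow&&\downarrow\\ Y(R)_{h\mathbb Z/2}&\longrightarrow&Y(O).\end{array}$$
The component of $zp$ maps by an equivalence to the component of $\phi$; both are $B(\mathbb Z/2)$. Since $Z(O)$ is a set, the bottom map kills the fundamental group of the component of $\phi$.

We now compute this homomorphism directly. Factor $\phi=q\rho$ through $Q$ as in §3. By Lemma 3.3, there is a unique $\tau:Q\to Q$ over $\Theta$ with $\tau\rho=\rho\sigma$. Uniqueness gives $\tau^2=1$.

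In the category of pairs presenting $Y(R)$, the arrow $\tau$ goes from $(Q,\rho)$ to its translate $(Q,\rho\sigma)$. It therefore represents the generating loop in the homotopy orbits. The functor to the groupoid $Y(O)$ forgets the map from $R$ and is strictly $\sigma$-invariant. So it sends this loop to $\tau\in\mathrm{Aut}_\Theta(Q)$.

The closed connected graph $Q$ has a vertex, lying in some $Q_v$. Since $\sigma v\ne v$, this vertex occurs in the operation $\rho(v)$ but not in $\rho(\sigma v)$. Thus $\rho\sigma\ne\rho$, and so $\tau\ne1$. This is a contradiction. ∎

The ∞-category $s\mathcal A[DK^{-1}]\simeq\mathrm{CSeg}(\mathbf K)$ has a small dense full subcategory of 0-truncated objects, namely the representables. This property is invariant under equivalence.

Suppose $\mathrm{CSeg}(\Gamma)$ had such a subcategory $\mathcal D$. Its objects are set-valued, because $Z(G)\simeq\mathrm{Map}(Y_G^\Gamma,Z)$. Enlarging a dense full subcategory preserves density [HTT, 4.3.2.8], so we may assume $yO\in\mathcal D$. Density gives
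$$Y\simeq\operatorname*{colim}_{Z\in\mathcal D/Y}Z\qquad\text{in }\mathrm{CSeg}(\Gamma).$$

Let $\Omega$ be the presheaf coproduct $1\sqcup yO$. It is complete Segal, with value $\{0,1\}$ at $O$ and a point at every other graph. For set-valued $Z$, a map $Z\to\Omega$ is a function $Z(O)\to\{0,1\}$ that vanishes on the images of $Z(G)$ for all closed $G\not\cong O$.

For $Z\in\mathcal D/Y$, this vanishing condition is vacuous by Lemma 7.1. Hence
$$\ast=\Omega(\Theta)\simeq\mathrm{Map}(Y,\Omega)\simeq\mathrm{Map}\Big(\operatorname*{colim}_{Z\in\mathcal D/Y}Z(O),\ \{0,1\}\Big).$$
So the colimit on the right is empty. But $Y(O)\ne\emptyset$, so $yO$ maps to $Y$ and contributes a point to it. This contradiction proves Theorem C. ∎
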